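\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{defi}{Definition}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{remark}[defi]{Remark}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H^2}
\newcommand{\s}{\mathfrak s}
\newcommand{\hM}{\widehat M}
\newcommand{\tM}{\widetilde M}

\title[Steklov eigenvalues in large genus]{The Steklov spectrum of surfaces of large genus with connected boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma_k^*(\gamma,b)$ be the supremum of the $k$-th Steklov eigenvalue over orientable surfaces of genus $\gamma$ with $b$ boundary components of total length one. We prove that $\sigma_k^*(\gamma,1)/\gamma$ converges as $\gamma\to\infty$. The limit is expressed through the bottom of the Steklov spectrum of universal covers, and it lies between $1.3$ and $1.81$. Since the growth rate $\pi$ can be reached when $b$ is unconstrained, connectedness of the boundary changes the leading term. More generally, $\sigma_k^*(\gamma,b)/\gamma$ converges whenever $b/\gamma$ has a finite limit, and the growth rate is then always smaller than $\pi$. We also obtain the bound $0.91|\chi|+Ck$ in terms of the Euler characteristic. The proofs compare a surface with an infinite cover, without any assumption of bounded geometry.
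\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{surface} $M$ is compact, connected, orientable and Riemannian, with non-empty smooth boundary, unless stated otherwise. Its \emph{Steklov eigenvalues} are the numbers $\sigma$ for which
\[
\begin{cases}\Delta u=0&\text{in }M,\\ \partial_n u=\sigma u&\text{on }\partial M\end{cases}
\]
has a non-zero solution. We list them as $0=\sigma_0(M)<\sigma_1(M)\le\sigma_2(M)\le\cdots$. Let $L(\partial M)$ be the length of the boundary and set
\[
\bar\sigma_k(M)=\sigma_k(M)L(\partial M),\qquad \sigma_k^*(\gamma,b)=\sup_M\bar\sigma_k(M),
\]
the supremum being over surfaces of genus $\gamma$ with $b$ boundary components. Fraser and Schoen \cite{FS} (for $k=1$) and Karpukhin \cite{Kar} proved that
\begin{equation}\label{eq:Kar}
\sigma_k^*(\gamma,b)\le 2\pi(k+\gamma+b-1).
\end{equation}
Bounds which are linear in $\gamma$ and independent of $b$ are due to Kokarev \cite{Kok} and Hassannezhad \cite{Has}. See \cite{CGGS} for a survey.

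Linear growth in the genus does occur. Colbois and Girouard \cite{CG} showed this with $b$ proportional to $\gamma$, and Colbois, Girouard and Raveendran \cite[Application 3]{CGR} showed it with $b=1$. When $b$ is unconstrained, one can perforate the closed hyperbolic surfaces of Hide and Magee \cite{HM} by the method of Girouard and Lagac\'e \cite{GL}. This gives pairs $(\gamma_j,b_j)$ with $\gamma_j\to\infty$ and
\begin{equation}\label{eq:pi}
\sigma_1^*(\gamma_j,b_j)\ge(\pi-o(1))\gamma_j .
\end{equation}
For connected boundary, the best information of which we are aware is
$c\le\sigma_1^*(\gamma,1)/\gamma\le2\pi+o(1)$, with an unspecified $c>0$. Our aim is to prove that there is an asymptotic growth rate, to describe it, and to decide whether it depends on the number of boundary components.

\subsection{The growth rate for connected boundary}

The answer involves infinite covers.

\begin{defi}
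Let $\hM\to M$ be a Riemannian covering. A \emph{test function} on $\hM$ is a compactly supported Lipschitz function, which need not vanish on $\partial\hM$. The \emph{bottom of the Steklov spectrum} of $\hM$ is
\[
\sigma_0(\hM)=\inf_f\frac{\int_{\hM}|\nabla f|^2}{\int_{\partial\hM}f^2},
\]
the infimum being over test functions. The universal cover is denoted $\tM$.
\end{defi}

\begin{theorem}\label{thm:main}
Let $k\ge1$. If $\gamma\to\infty$ and $b/\gamma\to0$, and in particular if $b=1$, then $\sigma_k^*(\gamma,b)/\gamma$ converges to
\begin{equation}\label{eq:sk}
\s_k:=\sup_M\frac{2\min\{\sigma_k(M),\sigma_0(\tM)\}\,L(\partial M)}{|\chi(M)|},
\end{equation}
where the supremum is over all surfaces with $\chi(M)<0$. Moreover,
\begin{equation}\label{eq:bracket}
1.3\le\s_k\le2\pi(\sqrt2-1)^{\sqrt2}=1.8065\ldots
\end{equation}
\end{theorem}

\subsubsection*{Comments and discussion}

Comparing \eqref{eq:bracket} with \eqref{eq:pi}, a connected boundary costs more than $40\%$ of the first eigenvalue in large genus. The bound \eqref{eq:Kar} is then off by a factor larger than $3.4$. In contrast, Chen and Osting \cite{CO} report that it is attained for $k=\gamma=b=1$. We do not determine the exact value of $\s_k$, and we do not expect either bound in \eqref{eq:bracket} to be sharp.

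Formula \eqref{eq:sk} has two halves. The first is in the spirit of the Alon--Boppana theorem \cite{Nil}, which bounds the spectral gap of a large regular graph by that of a tree. No such bound holds for an arbitrary metric, since a small region can make $\sigma_0(\tM)$ tiny without affecting $\sigma_1(M)$ much. We show that it holds after a small part of the boundary measure is discarded. The proof uses the annular decomposition of Grigor'yan, Netrusov and Yau \cite{GNY}, and a localization argument of the kind familiar in coarse geometry \cite{CTWY}. The bottom of the Steklov spectrum of a cover was studied by Polymerakis \cite{Pol}.

The second half uses finite covers in place of the expander graphs of \cite{CG,CGR}. It rests on the strong convergence theorems of Bordenave and Collins \cite{BC} and of Magee, Puder and van Handel \cite{MPvH}. The idea of deducing optimal spectral gaps for surfaces from such theorems is due to Hide and Magee \cite{HM}; see also \cite{HMN}.

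The upper bound in \eqref{eq:bracket} is modelled on the coated spheres of Hashin and Shtrikman \cite{HS}, with horoballs in the role of spheres. The lower bound adapts the classical estimate of norms on free groups by orienting a tree; compare \cite{AO}.

\subsection{Applications}

\subsubsection*{Application 1}
The first half of the proof gives an inequality for all topologies and all indices.

\begin{theorem}\label{thm:chi}
For each $\epsilon>0$ there is a constant $C(\epsilon)$ such that every surface with $\chi(M)<0$ satisfies, for all $k\ge1$,
\[
\bar\sigma_k(M)\le\Bigl(\frac{\s_k}{2}+\epsilon\Bigr)|\chi(M)|+C(\epsilon)k.
\]
In particular, $\bar\sigma_k(M)\le0.91\,|\chi(M)|+Ck$ for a universal constant $C$.
\end{theorem}

By Theorem \ref{thm:main}, the coefficient $\s_k/2$ is optimal for each $k$. The coefficients $2\pi$ of $\gamma$ and of $b$ in \eqref{eq:Kar} are replaced by $1.82$ and $0.91$, at the price of a larger coefficient of $k$.

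\subsubsection*{Application 2}
The same method describes how the growth rate depends on the number of boundary components.

\begin{theorem}\label{thm:beta}
For each $k\ge1$ there is a continuous non-decreasing function $F_k$ on $[0,\infty)$ such that
\[
\frac{\sigma_k^*(\gamma,b)}{\gamma}\longrightarrow F_k(\beta)\qquad\text{whenever }\gamma\to\infty\text{ and }\frac b\gamma\to\beta .
\]
It satisfies $F_k(0)=\s_k$ and $F_k(\beta)\le(1+\beta/2)\s_k$. Moreover $F_k(\beta)<\pi$ for every $\beta$, and $F_k(\beta)\to\pi$ as $\beta\to\infty$.
\end{theorem}

Thus the growth \eqref{eq:pi} cannot be achieved with $O(\gamma)$ boundary components. An explicit upper bound for $F_k$ is given in \eqref{eq:profile}.

\begin{remark}
Every metric on $M$ can be made flat by a conformal factor equal to $1$ on $\partial M$, and this does not change the Steklov spectrum. Our results therefore also give the optimal growth rates for the flat surfaces considered in \cite[Application 2]{CGR}.
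\end{remark}

\subsection{Notations}
We write $D(u)=\int|\nabla u|^2$ for the Dirichlet energy of $u$ on its domain. It is conformally invariant. The total mass of a measure $\mu$ is $|\mu|$, and the hyperbolic area of a set $A$ is $|A|$. Balls $B(x,R)$ are closed. Our $\sigma_1$ is called $\sigma_2$ in \cite{CGR}.

\subsection{Plan of the paper}
Section \ref{sec:prelim} introduces weights and two hyperbolic models of a surface. In Section \ref{sec:up} we pass from a surface to an infinite cover, and in Section \ref{sec:down} from there to finite covers. The convergence in Theorem \ref{thm:main} is proved in Section \ref{sec:limit}, and the bounds \eqref{eq:bracket} in Section \ref{sec:bounds}. The applications are proved in Section \ref{sec:app}.

\section{Preliminary results}\label{sec:prelim}

\subsection{Weights}
A \emph{weight} on $M$ is a non-zero measure $\mu=\rho\,ds$ on $\partial M$ with $0\le\rho\in L^\infty$. It is \emph{smooth} if $\rho$ is smooth and positive. We define $\sigma_k(M,\mu)$ and $\sigma_0(\hM,\mu)$ using the quotient $D(u)/\int u^2d\mu$, the lift of $\mu$ being denoted by the same letter. These numbers depend only on $\mu$ and on the conformal structure, and they increase when $\mu$ decreases. A smooth weight is the boundary measure of a conformal metric.

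By the min-max principle, $\sigma_k(M,\mu)\ge1$ holds if and only if the form $D(u)-\int u^2d\mu$ is non-negative on a subspace of $H^1(M)$ of codimension at most $k$. Equivalently, it is negative definite on no subspace of dimension $k+1$.

Let $p:\hM\to M$ be a covering and $f$ a test function. Its \emph{push-forward} is the Lipschitz function
\[
f_*(x)=\Bigl(\sum_{p(y)=x}f(y)^2\Bigr)^{1/2}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:push}
\int_{\partial M}f_*^2\,d\mu=\int_{\partial\hM}f^2\,d\mu,\qquad D(f_*)\le D(f).
\end{equation}

\begin{lemma}\label{lem:smooth}
Given a weight $\mu$ and $\delta>0$, there is a smooth weight $\nu$ with $|\nu|\ge|\mu|-\delta$ such that
\[
\sigma_k(M,\mu)\ge1\Rightarrow\sigma_k(M,\nu)\ge1,\qquad
\sigma_0(\hM,\mu)\ge1\Rightarrow\sigma_0(\hM,\nu)\ge1 .
\]
In particular, $\sigma_k(M,\mu)|\mu|\le\sigma_k^*(\gamma,b)$ for every weight on a surface of type $(\gamma,b)$.
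\end{lemma}

\begin{proof}
The expression $D(u)+\int u^2d\mu$ is the square of an equivalent norm on $H^1(M)$, and the trace $H^1(M)\to L^4(\partial M)$ is bounded. Given $\eta>0$, any smooth weight $\mu'$ whose density is close enough to that of $\mu$ in $L^2$ therefore satisfies $|\mu'|\ge|\mu|-\eta$ and
\[
\int u^2d\mu'\le(1+\eta)\int u^2d\mu+\eta D(u)\qquad\text{for all }u\in H^1(M).
\]
Take $\nu=\mu'/(1+2\eta)$ with $\eta$ small. The first implication is immediate. The second follows by taking $u=f_*$ and using \eqref{eq:push}.
\end{proof}

\subsection{Attaching bands}
The following monotonicity is well known.

\begin{lemma}\label{lem:band}
If $\gamma'\ge\gamma$ and $\gamma'+b'\ge\gamma+b$, then $\sigma_k^*(\gamma',b')\ge\sigma_k^*(\gamma,b)$.
\end{lemma}

\begin{proof}
Attach a band to $M$ along two short boundary arcs, so as to obtain a smooth surface $M'\supset M$. Let $\mu$ be arclength on $\partial M$ with the two arcs removed. Restricting functions to $M$ decreases their energy, so $\sigma_k(M',\mu)\ge\sigma_k(M,\mu)\ge\sigma_k(M)$. Now shrink the arcs and use Lemma \ref{lem:smooth}. A band changes $(\gamma,b)$ into $(\gamma,b+1)$ or, if $b\ge2$, into $(\gamma+1,b-1)$, depending on the choice of arcs. These two moves lead from $(\gamma,b)$ to $(\gamma',b')$.
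\end{proof}

\subsection{Two hyperbolic models}

\begin{lemma}\label{lem:models}
Let $M$ have genus $\gamma$ and $b$ boundary components.
\begin{itemize}
\item[(a)] If $\chi(M)<0$, then $M$ is conformal to a complete hyperbolic surface $X$ of area $2\pi|\chi(M)|$ from which horoball neighbourhoods of the cusps have been removed.
\item[(b)] If $\gamma\ge2$, then $M$ is conformal to a closed hyperbolic surface $X$ of genus $\gamma$ from which $b$ disjoint geodesic discs have been removed.
\end{itemize}
\end{lemma}

\begin{proof}
Part (b) is the circle domain theorem \cite[Theorem 0.2]{HeS}. For (a), start from the conformal hyperbolic metric with geodesic boundary. The functional
\[
\int_M\Bigl(\tfrac12|\nabla u|^2+\tfrac12e^{2u}-u\Bigr)+\int_{\partial M}e^u
\]
is convex and coercive on $H^1(M)$. Its minimizer is smooth \cite{Che} and solves $\Delta u=e^{2u}-1$, $\partial_nu=-e^u$. After multiplication by $e^{2u}$, the metric has curvature $-1$ and the boundary has geodesic curvature $-1$. In Fermi coordinates it reads $dt^2+e^{2t}ds^2$ with $t\ge0$. Extending it to $t<0$ adds the cusps, and the area is given by the Gauss--Bonnet formula.
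\end{proof}

We call $M\subset X=\Gamma\backslash\Hy$ the \emph{cusped model} in case (a) and the \emph{closed model} in case (b). In both cases the preimage $\hM\subset\Hy$ of $M$ is a connected normal cover with deck group $\Gamma$. In the cusped model $\hM=\tM$.

\section{From a surface to an infinite cover}\label{sec:up}

In this section $M\subset X$ is one of the two models, and distances are measured in $X$. No constant depends on $M$ or $X$.

\begin{prop}\label{prop:up}
For each $\epsilon>0$ there is a constant $C_\epsilon$ with the following property. Let $k\ge1$ and let $\mu$ be a weight with $\sigma_k(M,\mu)\ge1$ and $|\mu|>\epsilon|M|+C_\epsilon k$. Then there is a smooth weight $\nu$ such that
\[
\sigma_k(M,\nu)\ge1,\qquad\sigma_0(\hM,\nu)\ge1,\qquad|\nu|\ge|\mu|-\epsilon|M|-C_\epsilon k .
\]
\end{prop}

The first step is to show that little of $\mu$ lies in regions where it is concentrated.

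\begin{lemma}\label{lem:heavy}
For each $R>0$ there are constants $K$ and $K'$ such that, if $\sigma_k(M,\mu)\ge1$, the set
$H=\{x\in\partial M:\mu(B(x,R))>K\}$
satisfies $\mu(H)\le K'k$.
\end{lemma}

\begin{proof}
We use the following result \cite[Theorem 1.1]{GNY}. Let $Y$ be a compact metric space in which every ball is covered by $N$ balls of half the radius, and let $\nu$ be a finite non-atomic Borel measure on $Y$. For each $m\ge1$ there are $m$ annuli $\{r_i\le d(\cdot,y_i)<R_i\}$, each of measure at least $c(N)\nu(Y)/m$, whose doubles $\{r_i/2\le d(\cdot,y_i)<2R_i\}$ are pairwise disjoint.

Fix $x\in\partial M$. Take $Y=B(x,R+1)$ and let $\nu$ be the restriction of $\mu$ to $B(x,R)$. By the Bishop--Gromov theorem, $N$ depends only on $R$, and $|B(y,r)\cap Y|\le C(R)r^2$ for all $y$ and $r$. For each annulus, take the piecewise linear function of $d(\cdot,y_i)$ which equals $1$ on the annulus and $0$ outside its double. Multiply it by a $1$-Lipschitz cut-off which equals $1$ on $B(x,R)$ and $0$ outside $Y$. The resulting functions $u_1,\dots,u_m$ are non-zero on disjoint sets, and
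\[
D(u_i)\le C'(R),\qquad\int u_i^2\,d\mu\ge c(N)\,\mu(B(x,R))/m .
\]
Set $K=C'(R)/c(N)$. If $x\in H$, there is an integer $m$ with
$\mu(B(x,R))/2K\le m<\mu(B(x,R))/K$. For this $m$, we have $D(u_i)<\int u_i^2d\mu$ for all $i$.

Now let $\{x_j\}$ be a maximal subset of $H$ with mutual distances larger than $R$. The balls $B(x_j,R)$ cover $H$. By the Bishop--Gromov theorem again, the $x_j$ can be divided into $N'(R)$ classes, within each of which the balls $B(x_j,R+1)$ are disjoint. One class has $\sum\mu(B(x_j,R))\ge\mu(H)/N'$. The functions attached to this class span a space of dimension at least $\mu(H)/2KN'$ on which $D(u)-\int u^2d\mu$ is negative definite. Hence $\mu(H)\le2KN'k$.
\end{proof}

\begin{lemma}\label{lem:local}
For each $\epsilon>0$ there is a constant $C'_\epsilon$ such that, if $k\ge1$ and $\sigma_k(M,\mu)\ge1$, every test function $f$ on $\hM$ satisfies
\[
\int_{\partial M}\min\{1,f_*^2\}\,d\mu\le D(f)+\epsilon|M|+C'_\epsilon k .
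\]
\end{lemma}

\begin{proof}
Replace $f$ by $f/\max\{1,f_*\circ p\}$. This projects the vector of values of $f$ on each fibre onto the unit ball of $\ell^2$, so it does not increase $D(f)$. We may thus assume that $f_*\le1$.

\smallskip\noindent\textbf{Step 1}: \emph{a partition of unity on $\Hy$.}
Let $\varphi_1,\varphi_2\in C_c^\infty(\R)$ have $L^2$ norm one. For $\omega=(s,t)\in\R^2$ define, on the upper half-plane,
\[
\zeta_\omega(x+iy)=e^{-t/2}\varphi_1\bigl(e^{-t}(x-s)\bigr)\,\varphi_2(\log y-t).
\]
At every point of $\Hy$ one has $\int\zeta_\omega^2\,d\omega=1$ and
\[
\int|\nabla\zeta_\omega|^2d\omega=\|\varphi_2'\|_2^2+\|\varphi_1'\|_2^2\int e^{2\tau}\varphi_2(\tau)^2\,d\tau .
\]
Choosing first $\varphi_2$ and then $\varphi_1$, we make this at most $\epsilon$. The supports of the $\zeta_\omega$ are images of one compact set under the isometries $z\mapsto e^tz+s$. Let $R=R(\epsilon)$ be their common diameter.

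\smallskip\noindent\textbf{Step 2}: \emph{localization.}
Let $v_\omega=(f\zeta_\omega)_*$. Its support has diameter at most $R$, and $\int v_\omega^2\,d\omega=f_*^2$. Since $\int\zeta_\omega\nabla\zeta_\omega\,d\omega=0$, it follows from \eqref{eq:push} that
\begin{equation}\label{eq:ims}
\int D(v_\omega)\,d\omega\le\int D(f\zeta_\omega)\,d\omega\le D(f)+\epsilon\int_{\hM}f^2\le D(f)+\epsilon|M| .
\end{equation}

\smallskip\noindent\textbf{Step 3}: \emph{the first $k$ eigenfunctions.}
Take $K,K',H$ from Lemma \ref{lem:heavy}, and let $\mu'$ be the restriction of $\mu$ to $\partial M\setminus H$. If $\mu'=0$ there is nothing more to prove. Otherwise $\sigma_k(M,\mu')\ge1$. Let $\psi_0,\dots,\psi_{k-1}$ be the first $k$ eigenfunctions of $(M,\mu')$, orthonormal in $L^2(\mu')$. Then
\begin{equation}\label{eq:proj}
\int v_\omega^2\,d\mu'\le D(v_\omega)+\sum_{j<k}\Bigl(\int v_\omega\psi_j\,d\mu'\Bigr)^2 .
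\end{equation}
The kernel $\kappa(x,y)=\int v_\omega(x)v_\omega(y)\,d\omega$ is symmetric, takes values in $[0,1]$, and vanishes when $d(x,y)>R$. Therefore
\begin{align*}
\int\Bigl(\int v_\omega\psi_j\,d\mu'\Bigr)^2d\omega
&=\iint\kappa(x,y)\psi_j(x)\psi_j(y)\,d\mu'(x)\,d\mu'(y)\\
&\le\int\psi_j(x)^2\mu'(B(x,R))\,d\mu'(x)\le K .
\end{align*}
Integrating \eqref{eq:proj} in $\omega$ and using \eqref{eq:ims} gives $\int f_*^2d\mu'\le D(f)+\epsilon|M|+Kk$. The set $H$ contributes at most $K'k$, so we can take $C'_\epsilon=K+K'$.
\end{proof}

The part of $\mu$ to be discarded is now found by duality.

\begin{proof}[Proof of Proposition \ref{prop:up}]
Let $\mathcal K$ be the set of pairs $(h,t)$, where $h=f_*^2|_{\partial M}$ and $t\ge D(f)$ for some test function $f$. It is a convex cone, because $\sqrt{f_1^2+f_2^2}$ is a test function of energy at most $D(f_1)+D(f_2)$. The set $\mathcal R=\{\rho\in L^2(\mu):0\le\rho\le1\}$ is convex and weakly compact. The function
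\[
\Phi(\rho;h,t)=t+\int\rho\,(1-h)\,d\mu
\]
is affine and continuous in each of its two arguments. By Lemma \ref{lem:local}, every $(h,t)\in\mathcal K$ satisfies
\[
\max_{\rho\in\mathcal R}\Phi=t+|\mu|-\int\min\{1,h\}\,d\mu\ge|\mu|-\epsilon|M|-C'_\epsilon k .
\]
By the minimax theorem \cite{Sion}, a single $\rho\in\mathcal R$ satisfies $\Phi\ge|\mu|-\epsilon|M|-C'_\epsilon k$ on all of $\mathcal K$. At $(0,0)$ this is a lower bound for $|\rho\mu|$. Since $\mathcal K$ is a cone, it also forces $\int h\rho\,d\mu\le t$ on $\mathcal K$, which means that $\sigma_0(\hM,\rho\mu)\ge1$. Finally $\sigma_k(M,\rho\mu)\ge1$ because $\rho\le1$. We conclude by Lemma \ref{lem:smooth}, with $C_\epsilon=C'_\epsilon+1$.
\end{proof}

\section{From an infinite cover to finite covers}\label{sec:down}

Let $\lambda$ be the regular representation of a group $\Gamma$. A homomorphism $\phi_n:\Gamma\to S_n$ gives a representation $U_n$ on the space $V_n$ of vectors with $n$ coordinates of sum zero.

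\begin{theorem}[\cite{BC,MPvH,Nica}]\label{thm:strong}
Let $\Gamma$ be a free group of finite rank at least two, or the fundamental group of a closed orientable surface of genus at least two. There are homomorphisms $\phi_n:\Gamma\to S_n$, for all $n\ge2$, such that
\begin{equation}\label{eq:strong}
\limsup_{n\to\infty}\|U_n(a)\|\le\|\lambda(a)\|
\end{equation}
for every square matrix $a$ with entries in $\mathbb C\Gamma$. If $\Gamma$ is free, one can also require that $\phi_n(g)$ has $o(n)$ fixed points for each $g\neq1$.
\end{theorem}

Indeed, for uniformly random $\phi_n$ and $a\in\mathbb C\Gamma$, the norm $\|U_n(a)\|$ converges in probability to $\|\lambda(a)\|$. This is proved in \cite{BC} for free groups and in \cite[Theorem 1.1]{MPvH} for surface groups. The statement on fixed points holds in probability by \cite{Nica}. A diagonal argument gives a deterministic sequence. The extension to matrices is automatic, because an embedding of $C^*$-algebras remains isometric on matrices.

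\begin{prop}\label{prop:down}
Let $\hM\to M$ be a normal cover whose deck group $\Gamma$ is as in Theorem \ref{thm:strong}. Suppose that $\sigma_k(M)\ge1$ and $\sigma_0(\hM)\ge1$. Let $M_n=\Gamma\backslash(\hM\times\{1,\dots,n\})$ be the cover of degree $n$ defined by $\phi_n$. Then $M_n$ is connected for large $n$, and
$\liminf_{n\to\infty}\sigma_k(M_n)\ge1$.
\end{prop}

\begin{proof}
Functions on $M_n$ are equivariant maps $\hM\to\R^n$. The Steklov spectrum of $M_n$ is therefore the union of that of $M$ and of the \emph{new} eigenvalues, which come from equivariant maps $\hM\to V_n$. Fix $\delta\in(0,1)$. It suffices to show that for large $n$ no new eigenvalue is smaller than $1-\delta$. This also gives connectedness, since $0$ is then a simple eigenvalue.

For an equivariant map $u$ with values in a unitary representation, set
\[
Q(u)=\int_M|\nabla u|^2-\int_{\partial M}|u|^2 .
\]
Let $\widehat Q$ be the analogous bilinear form for scalar functions on $\hM$. Suppose that $u$ is a new eigenfunction with eigenvalue smaller than $1-\delta$, normalized by $\int_{\partial M}|u|^2=1$. Then $Q(u)<-\delta$. In what follows, $C$ denotes constants which are independent of $n$ and of the parameter $\tau$ below.

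Choose a smooth function $\eta$ on $\hM$, with compact support $Z$, such that $\sum_{g\in\Gamma}\eta\circ g=1$. The function $|u|$ on $M$ has energy and boundary norm at most $1$, so $\int_M|u|^2\le C$. Apply local elliptic estimates to each coordinate of $u$ and add their squares. This gives $\|\eta u\|_{H^2}\le C$.

Let $H^s_Z$ be the space of functions in $H^s(\hM)$ supported in $Z$. For $v\in H^1_Z\otimes V_n$, define the equivariant map
\[
Pv(x)=\sum_{g\in\Gamma}U_n(g)\,v(g^{-1}x).
\]
Then $P(\eta u)=u$, and $\|Pv\|_{H^1(M)}\le C\|v\|_{H^1}$. Given $\tau>0$, Rellich's theorem provides orthonormal functions $w_1,\dots,w_d\in H^1_Z$ such that the orthogonal projection $\Pi$ onto their span satisfies $\|v-\Pi v\|_{H^1}\le\tau\|v\|_{H^2}$ on $H^2_Z$. Applying $\Pi$ to each coordinate, we write
\[
\Pi(\eta u)=\sum_iw_i\otimes\xi_i,\qquad\xi_i\in V_n,\qquad\sum_i|\xi_i|^2\le C .
\]
The map $u'=P\Pi(\eta u)$ satisfies $\|u-u'\|_{H^1(M)}\le C\tau$. Fix $\tau$, independently of $n$, so small that $Q(u')<-\delta/2$.

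Unfolding the integrals gives $Q(u')=\langle U_n(a)\xi,\xi\rangle$, where
\[
a_{ij}=\sum_{g\in\Gamma}\widehat Q(w_j\circ g^{-1},w_i)\,g .
\]
These sums are finite, and the matrix $a$ is self-adjoint and independent of $n$. The same computation applies to $\lambda$ and to finitely supported vectors $\xi_i\in\ell^2(\Gamma)$. It gives $\langle\lambda(a)\xi,\xi\rangle=\widehat Q(f,f)$, where the compactly supported function $f$ is one coordinate of the corresponding equivariant map. Since $\sigma_0(\hM)\ge1$, it follows that $\lambda(a)\ge0$. Applying \eqref{eq:strong} to $\|\lambda(a)\|I-a$ yields $U_n(a)\ge-o(1)$. For large $n$ this contradicts $Q(u')<-\delta/2$.
\end{proof}

\section{Proof of the limit formula}\label{sec:limit}

\begin{proof}[Proof of the convergence in Theorem \ref{thm:main}]
\textbf{Upper bound.} Let $M$ be a surface with $\chi(M)<0$, scaled so that $\sigma_k(M)=1$. Let $\mu$ be its boundary measure, so that $|\mu|=\bar\sigma_k(M)$. In the cusped model $|M|\le2\pi|\chi(M)|$. If Proposition \ref{prop:up} applies, the weight $\nu$ which it provides satisfies $|\nu|\le\s_k|\chi(M)|/2$ by \eqref{eq:sk}. In all cases,
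\begin{equation}\label{eq:upper}
\bar\sigma_k(M)\le\Bigl(\frac{\s_k}2+2\pi\epsilon\Bigr)|\chi(M)|+C_\epsilon k .
\end{equation}
As $|\chi(M)|=2\gamma+b-2$, this gives $\limsup\sigma_k^*(\gamma,b)/\gamma\le\s_k$ when $b=o(\gamma)$.

\smallskip\noindent\textbf{Lower bound.} Let $M$ be a surface with $\chi=\chi(M)<0$ and $\sigma_0(\tM)>0$, scaled so that $\min\{\sigma_k(M),\sigma_0(\tM)\}=1$. Apply Proposition \ref{prop:down} to $\tM$, whose deck group is free. Let $M_n$ have genus $\gamma_n$ and $b_n$ boundary components.

A boundary component of $M$ is represented by some $g\ne1$, and the components above it correspond to the cycles of $\phi_n(g)$. For any $J$, at most $n/J$ cycles are longer than $J$. The number of other cycles is at most the total number of fixed points of $\phi_n(g),\dots,\phi_n(g^J)$, which is $o(n)$. Hence $b_n=o(n)$, and
\[
\gamma_n+b_n-1=\frac{n|\chi|+b_n}2=(1+o(1))\frac{n|\chi|}2 .
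\]
Given $\delta>0$ and a large $\gamma$, take $n=\lfloor2(1-\delta)\gamma/|\chi|\rfloor$. Then $\gamma_n+b_n-1\le\gamma$. By Lemma \ref{lem:band}, for every $b\ge1$,
\[
\sigma_k^*(\gamma,b)\ge\bar\sigma_k(M_n)\ge(1-o(1))\,nL(\partial M).
\]
Letting $\gamma\to\infty$ and then $\delta\to0$ gives $\liminf\sigma_k^*(\gamma,b)/\gamma\ge2L(\partial M)/|\chi|$. It remains to take the supremum over $M$.
\end{proof}

\section{Estimates for the growth rate}\label{sec:bounds}

The bounds \eqref{eq:bracket} follow from \eqref{eq:sk} and from Propositions \ref{prop:coat} and \ref{prop:torus}, because $\s_k\ge\s_1$.

\subsection{The upper bound}

\begin{prop}\label{prop:coat}
Every surface with $\chi(M)<0$ satisfies
\[
\sigma_0(\tM)L(\partial M)\le\pi(\sqrt2-1)^{\sqrt2}\,|\chi(M)| .
\]
\end{prop}

We first reduce to a problem in one variable, in a form which applies to both models.

\begin{lemma}\label{lem:coat}
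Let $M\subset X$ be one of the two models, and let $t:M\to\R$ be the distance to $\partial M$. Let $\ell$ be a smooth, positive, non-decreasing function on $[0,T]$ such that
\[
|\{t\le\tau\}|\le\int_0^\tau\ell\quad\text{for }0\le\tau\le T,\qquad|M|=\int_0^T\ell .
\]
Then every weight $\mu$ satisfies
\[
\sigma_0(\hM,\mu)\,|\mu|\le\min_{\varphi(0)=1}\int_0^T\Bigl(\varphi'^2+\frac{\varphi^2}4\Bigr)\ell .
\]
\end{lemma}

\begin{proof}
The bottom of the spectrum of $\Hy$ is $1/4$. Given $\delta>0$, there is thus a smooth compactly supported radial function $\psi$ on $\Hy$ with $\int\psi^2=1$ and $D(\psi)\le1/4+\delta$. Let $\mathcal F$ be a Dirichlet fundamental domain for $\Gamma$, and set
\[
\theta(x)=\Bigl(\int_{\mathcal F}\psi(d(x,y))^2\,dy\Bigr)^{1/2}.
\]
The part of $\mathcal F$ lying over a compact subset of $X$ is bounded, so $\theta$ restricts to a test function on $\hM$. Unfolding and the Cauchy--Schwarz inequality give
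\[
\sum_{g\in\Gamma}\theta(gx)^2=1,\qquad\sum_{g\in\Gamma}|\nabla\theta|^2(gx)\le\frac14+\delta .
\]
Let $h$ be a Lipschitz function on $M$ equal to $1$ on $\partial M$, and take $f=\theta\cdot(h\circ p)$. Then $\int f^2d\mu=|\mu|$. The cross term in $D(f)$ vanishes after summation over $\Gamma$. Letting $\delta\to0$, we obtain
\begin{equation}\label{eq:h}
\sigma_0(\hM,\mu)\,|\mu|\le\int_M\Bigl(|\nabla h|^2+\frac{h^2}4\Bigr).
\end{equation}

The minimizer $\varphi$ in the statement solves $(\ell\varphi')'=\ell\varphi/4$ with $\varphi'(T)=0$. Integrating backwards from $T$ shows that $\varphi>0$ and $\varphi'\le0$. The function $E=\varphi'^2+\varphi^2/4$ therefore satisfies
$E'=\varphi\varphi'-2\varphi'^2\ell'/\ell\le0$.
Extend $\varphi$ by a constant beyond $T$ and take $h=\varphi(t)$. The right-hand side of \eqref{eq:h} equals
\[
E(T)|M|+\int_0^T(-E'(\tau))\,|\{t\le\tau\}|\,d\tau\le\int_0^TE\,\ell,
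\]
where the last step uses the hypotheses on $\ell$ and an integration by parts.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coat}]
Use the cusped model, and let $L_0$ be the hyperbolic length of $\partial M$. The removed cusps have total area $L_0$, so $|M|+L_0=2\pi|\chi(M)|$. The normal exponential map of $\partial M$ has Jacobian $e^\tau$. Lemma \ref{lem:coat} thus applies with $\ell(\tau)=L_0e^\tau$ and $L_0e^T=2\pi|\chi(M)|$. The minimizer is proportional to
\[
e^{-\tau/2}\Bigl(\cosh\frac{T-\tau}{\sqrt2}-\frac1{\sqrt2}\sinh\frac{T-\tau}{\sqrt2}\Bigr),
\]
and the minimum is
\[
-L_0\varphi'(0)=\pi|\chi(M)|\,\frac{e^{-T}}{\sqrt2\,c-1},\qquad c=\coth\frac T{\sqrt2}.
\]
The logarithmic derivative of the last fraction with respect to $T$ is $c(c-\sqrt2)/(\sqrt2\,c-1)$. The fraction is therefore largest when $c=\sqrt2$, that is, when $T=\sqrt2\log(1+\sqrt2)$. Its value there is $(\sqrt2-1)^{\sqrt2}$.
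\end{proof}

\subsection{The lower bound}

Fix the numbers
\[
w=\frac72,\qquad\sigma=\frac{13}{120},\qquad a=\frac3{10}.
\]
Take the flat cylinder $(\R/6\Z)\times[0,w]$. View its bottom circle as a hexagon with unit sides, and identify opposite sides by $(j+\tau,0)\sim(j+4-\tau,0)$ for $j\in\Z$ and $0\le\tau\le1$. The result is a torus with one hole. The bottom circle becomes a trivalent graph, whose two vertices are cone points. The conformal structure extends across them, and we smooth the metric there by a conformal change. This gives a surface $M$ with $\chi(M)=-1$ and $L(\partial M)=6$.

\begin{prop}\label{prop:torus}
This surface satisfies $\sigma_1(M)\ge\sigma$ and $\sigma_0(\tM)\ge\sigma$. Hence $\s_1\ge12\sigma=1.3$.
\end{prop}

Since $\sigma w<1$, we can define
\begin{equation}\label{eq:q}
q(\xi)=\min_{\varphi(0)=1}\Bigl(\int_0^w(\varphi'^2+\xi^2\varphi^2)-\sigma\varphi(w)^2\Bigr)
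=\xi\,\frac{\xi\tanh(w\xi)-\sigma}{\xi-\sigma\tanh(w\xi)} .
\end{equation}
As a minimum of increasing affine functions of $\xi^2$, the function $q$ is non-decreasing and concave in $\xi^2$. It satisfies $q(0)=-26/149>-a$. We write $\hat v(\xi)=\int v(s)e^{-is\xi}ds$.

\begin{lemma}\label{lem:interval}
For every $v\in L^2(\R)$ and every interval $I$ of length $2$,
\[
\frac1{2\pi}\int_\R(q+a)\,|\hat v|^2\,d\xi\ge2a\int_Iv^2 .
\]
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq:num}
\int_0^{\pi/2}\frac{d\xi}{q(\xi)+a}<\frac\pi{4a}=2.6179\ldots
\end{equation}
The second row of the following table is obtained by evaluating \eqref{eq:q}. The third row bounds the integral from each node to the next, the final node being $\pi/2$.
\[
\begin{array}{c|cccccc}
\xi&0&0.1&0.2&0.3&0.4&0.6\\ \hline
q(\xi)+a\ge&0.125&0.182&0.318&0.475&0.623&0.874\\
\text{integral}\le&0.704&0.424&0.260&0.185&0.273&0.748
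\end{array}
\]
On each of the first five intervals $[\xi_0,\xi_1]$, concavity gives $q+a\ge A+B\xi^2$, where $A+B\xi^2$ interpolates the two tabulated values. We then use
\[
\int_{\xi_0}^{\xi_1}\frac{d\xi}{A+B\xi^2}=\frac1{\sqrt{AB}}\arctan\frac{\sqrt{AB}\,(\xi_1-\xi_0)}{A+B\xi_0\xi_1}.
\]
For $\xi\ge0.6$, formula \eqref{eq:q} gives
\[
\xi-q(\xi)\le\xi\bigl(1-\tanh(w\xi)\bigr)\frac{\xi+\sigma}{\xi-\sigma}<0.026,
\]
since the middle expression is decreasing there. Thus $q+a\ge\xi+0.274$ on the last interval, which gives the last entry. The third row adds up to $2.594$, and \eqref{eq:num} follows.

Let $h$ be supported in $I$ with $\|h\|_2=1$. Then $|\hat h|^2\le2$ and $\int|\hat h|^2=2\pi$. As $1/(q+a)$ is non-increasing in $|\xi|$, it follows that
\[
\frac1{2\pi}\int_\R\frac{|\hat h|^2}{q+a}\le\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\frac{2\,d\xi}{q+a}\le\frac1{2a}.
\]
By Plancherel's formula and the Cauchy--Schwarz inequality,
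\[
\Bigl(\int vh\Bigr)^2\le\frac1{2a}\cdot\frac1{2\pi}\int(q+a)|\hat v|^2 .
\]
Taking the supremum over $h$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:torus}]
Let $u\in H^1(M)$ have mean zero on the bottom circle of the cylinder. Expand $u$ in a Fourier series. By \eqref{eq:q}, the form $D(u)-\sigma\int_{\partial M}u^2$ is bounded below by a sum of non-negative multiples of the numbers $q(\pi j/3)$, $j\ne0$. These are positive, so $\sigma_1(M)\ge\sigma$.

The universal cover $\tM$ consists of strips $S=\R\times[0,w]$ glued along a trivalent tree $\mathcal T$ with unit edges. The bottom of each strip is a line in $\mathcal T$, and each edge lies on two such lines. Any two edges with a common vertex lie on a common line. Let $f$ be a test function, and let $v_S$ be its restriction to the bottom of $S$. By \eqref{eq:q} and Plancherel's formula,
\begin{equation}\label{eq:strips}
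D(f)-\sigma\int_{\partial\tM}f^2\ge\sum_S\frac1{2\pi}\int q\,|\hat v_S|^2 .
\end{equation}

Choose a root vertex in $\mathcal T$. On the bottom line of $S$, let $I_S$ be the union of the two edges which meet at the vertex closest to the root. These intervals cover $\mathcal T$. Indeed, let $e$ be an edge and $x$ its endpoint closer to the root. Another edge $e'$ leaves $x$ in a direction away from the root, and the strip $S$ bordered by $e$ and $e'$ has $I_S=e\cup e'$. Lemma \ref{lem:interval} now gives
\[
\sum_S\frac1{2\pi}\int(q+a)|\hat v_S|^2\ge2a\sum_S\int_{I_S}f^2\ge2a\int_{\mathcal T}f^2=a\sum_S\int_\R v_S^2 .
\]
The right-hand side of \eqref{eq:strips} is therefore non-negative, and $\sigma_0(\tM)\ge\sigma$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The bound in terms of the Euler characteristic}

\begin{proof}[Proof of Theorem \ref{thm:chi}]
The first inequality is \eqref{eq:upper}. The second follows from it, because $\s_k/2\le\pi(\sqrt2-1)^{\sqrt2}<0.904$.
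\end{proof}

\subsection{A linear number of boundary components}
Here we use the closed model, whose covers multiply the number of boundary components by their degree.

\begin{proof}[Proof of Theorem \ref{thm:beta}]
\textbf{Existence of the limit.} Fix $\gamma_0\ge2$, $b_0\ge1$ and a surface $M$ of this type, scaled so that $\sigma_k(M)=1$. In the closed model $|M|\le4\pi\gamma_0$. Apply Proposition \ref{prop:up}, and then Proposition \ref{prop:down} to a conformal metric with boundary measure $\nu$. The covers $M_n$ have genus $n(\gamma_0-1)+1\le n\gamma_0$, have $nb_0$ boundary components, and satisfy
\[
\liminf_{n\to\infty}\frac{\bar\sigma_k(M_n)}n\ge\bar\sigma_k(M)-4\pi\epsilon\gamma_0-C_\epsilon k .
\]
If Proposition \ref{prop:up} does not apply, the right-hand side is non-positive and the next inequality is trivial.

For $\beta\ge0$, let $\underline F(\beta)$ and $\overline F(\beta)$ be the lower and upper limits of $\sigma_k^*(\gamma,b)/\gamma$ as $\gamma\to\infty$ and $b/\gamma\to\beta$. They are finite by \eqref{eq:Kar}. Lemma \ref{lem:band} gives $\sigma_k^*(\gamma,b)\ge\bar\sigma_k(M_n)$ for
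\[
n=\Bigl\lfloor\min\Bigl\{\frac\gamma{\gamma_0},\frac{\gamma+b}{\gamma_0+b_0}\Bigr\}\Bigr\rfloor .
\]
Passing to the limit and taking the supremum over $M$, we obtain
\begin{equation}\label{eq:key}
\underline F(\beta)\ge\min\Bigl\{1,\frac{1+\beta}{1+b_0/\gamma_0}\Bigr\}\Bigl(\frac{\sigma_k^*(\gamma_0,b_0)}{\gamma_0}-4\pi\epsilon-\frac{C_\epsilon k}{\gamma_0}\Bigr).
\end{equation}
Now let $\gamma_0\to\infty$ with $b_0/\gamma_0\to\beta'$, and then let $\epsilon\to0$. This gives
\[
\underline F(\beta)\ge\min\Bigl\{1,\frac{1+\beta}{1+\beta'}\Bigr\}\overline F(\beta')\qquad\text{for all }\beta,\beta'\ge0 .
\]
Taking $\beta'=\beta$ shows that $\underline F=\overline F=:F_k$. The same inequality shows that $F_k$ is non-decreasing and that $F_k(\beta)/(1+\beta)$ is non-increasing. Hence $F_k$ is continuous.

Theorem \ref{thm:main} gives $F_k(0)=\s_k$, and \eqref{eq:upper} gives $F_k(\beta)\le(1+\beta/2)\s_k$. Applying \eqref{eq:key} to the pairs in \eqref{eq:pi}, with $\beta=b_0/\gamma_0$, shows that $\sup F_k\ge\pi$. It remains to prove that $F_k(\beta)<\pi$ for $\beta>0$.

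\smallskip\noindent\textbf{The strict inequality.} For $0<r<R$ set
\[
c(r,R)=\min_{\varphi(r)=1}\int_r^R\Bigl(\varphi'(\tau)^2+\frac{\varphi(\tau)^2}4\Bigr)\sinh\tau\,d\tau .
\]
This is increasing in $R$. Define $R_\beta$ by $\cosh R_\beta=1+2/\beta$. We claim that
\begin{equation}\label{eq:profile}
F_k(\beta)\le2\pi\beta\sup_{0<r<R_\beta}c(r,R_\beta).
\end{equation}

Let $M$ have genus $\gamma\ge2$ and $b=\lceil\beta\gamma\rceil$ boundary components. Let $r_1,\dots,r_b$ be the radii of the discs in its closed model. Define $r$ and $R$ by
\[
b\cosh r=\sum_i\cosh r_i,\qquad2\pi b(\cosh R-1)=4\pi(\gamma-1).
\]
Then $R\le R_\beta$ and $|M|=2\pi b(\cosh R-\cosh r)$. Since $\sqrt{x^2-1}$ is concave for $x\ge1$, we have $\sum\sinh r_i\le b\sinh r$. Therefore
\[
|\{t\le\tau\}|\le2\pi\sum_i\bigl(\cosh(r_i+\tau)-\cosh r_i\bigr)\le2\pi b\bigl(\cosh(r+\tau)-\cosh r\bigr).
\]
Apply Lemma \ref{lem:coat} with $\ell(\tau)=2\pi b\sinh(r+\tau)$ and $T=R-r$. It shows that every weight $\nu$ with $\sigma_0(\hM,\nu)\ge1$ satisfies $|\nu|\le2\pi b\,c(r,R_\beta)$. By Proposition \ref{prop:up},
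\[
\bar\sigma_k(M)\le2\pi b\sup_{0<r<R_\beta}c(r,R_\beta)+4\pi\epsilon\gamma+C_\epsilon k,
\]
and \eqref{eq:profile} follows.

Finally, the choice $\varphi=1$ gives $c(r,R_\beta)\le(\cosh R_\beta-\cosh r)/4$, while a logarithmic cut-off shows that $c(r,R_\beta)\to0$ as $r\to0$. The supremum in \eqref{eq:profile} is therefore strictly smaller than $(\cosh R_\beta-1)/4=1/(2\beta)$. Hence $F_k(\beta)<\pi$.
\end{proof}

\end{document}
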